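\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem*{converse}{Converse of Dong's Lemma}
\newtheorem*{triple}{Triple Criterion}
\newtheorem*{exthm}{Existence Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{conven}{Conventions}

\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vK}{\check{\mathbb{K}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vz}{\check{z}}
\newcommand{\vw}{\check{w}}
\newcommand{\vx}{\check{x}}
\newcommand{\vn}{\check{n}}
\newcommand{\vm}{\check{m}}
\newcommand{\vh}{\check{h}}
\newcommand{\vd}{\check{d}}
\newcommand{\vj}{\check{\jmath}}
\newcommand{\bz}{\bar{z}}
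\newcommand{\bU}{\bar{U}}
\newcommand{\bff}{\bar{f}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pau}[1]{[\![#1]\!]}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\sq}[1]{\langle #1\rangle}

\begin{document}

\title{Multiple Locality of OPE-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fields of an OPE-algebra, the non-holomorphic analogue of a vertex
algebra, are only required to be local in pairs. Rosellen developed their
theory under the additional hypotheses of multiple and uniform locality.
We prove that every OPE-algebra satisfies both. Thus the state-field
correspondence is always an isomorphism onto the algebra of fields, every
OPE-algebra is a module over itself, and the singularities of a product of
any number of fields are determined by products of two. We also prove the
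existence theorem under a condition on triples of fields that is necessary
and sufficient. No grading, finiteness or convergence is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

In their work on sigma models of tori, Kapustin and Orlov \cite{KO} extended
the axioms of a vertex algebra to fields that depend on a pair of variables
$\vz=(z,\bz)$. Following Rosellen \cite{R}, we call the resulting structures
OPE-algebras. The main axiom is locality. It says that a product of two
fields is a finite sum of terms $(z-w)^{-h}(\bz-\bar w)^{-\bar h}c(\vz,\vw)$
with $c$ regular on the diagonal, and that the opposite product is another
expansion of the same sum.

For holomorphic fields, locality of pairs controls all products, because one
polynomial clears all poles. This fact underlies Dong's lemma and the
existence theorem for vertex algebras \cite{Li,FKRW,MP,Kac}. The argument
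fails as soon as two exponents $h$ in a product differ by a non-integer.
Rosellen therefore introduced \emph{multiple locality}, which postulates an
expansion of the same kind for every number of fields, and
\emph{uniform locality}, which also asks that the exponents depend only on
pairs. The main theorem of \cite{R} states that for a multiply local
OPE-algebra the state-field correspondence $Y$ is an isomorphism onto the
algebra of fields. That paper also proves an existence theorem for multiply
local generators and shows that a uniformly local OPE-algebra is a module
over itself. Rosellen's thesis derives multiple locality from locality when
each product has a single exponent, and leaves the general case open
\cite[sections 1.5 and 1.7]{Rthesis}.

We prove that \emph{every OPE-algebra is uniformly local}. Explicitly, for
any states $a^1,\dots,a^r,v$ there is a finite sum
$$
a^1(\vz_1)\cdots a^r(\vz_r)v
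\;=\;
\sum\ \prod_{i<j}(\vz_i-\vz_j)^{-\vh_{ij}}\ \prod_i\vz_i^{-\vh_i}\
g(\vz_1,\dots,\vz_r)
$$
in which the $g$ are power series and $\vh_{ij}$, $\vh_i$ are exponents of
$a^i(\vz)a^j$, $a^i(\vz)v$. The products in all other orders are expansions
of the same sum. Hence the hypotheses of the theorem and of the statement on
modules in \cite{R} can be removed. In the existence theorem we replace the
infinitely many conditions of multiple locality by one condition on triples
of generators, which is also necessary.

Sections \ref{S:opea} and \ref{S:sing} contain definitions and elementary
facts about singularities. In section \ref{S:Y} we show that $Y$ preserves
products. This is a short deduction from the duality proven in \cite{R}. The
work lies in the next two sections, and it relies on the independence of $z$
and $\bz$. In section \ref{S:fact} we factor a product of fields through a
space $U$, which a priori may be infinite-dimensional. Each exchange of two
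fields grades $U$, and multiple locality follows if these gradings are
consistent and commute. This reduces the problem to three fields.

For three fields the obstruction is the monodromy of $U$ around a pentagon of
iterated products. In section \ref{S:pent} we set the barred variables equal
to the image of the unbarred ones under a reflection of the pentagon. The
non-integral powers then cancel along a family of rational curves, and this
forces the restricted series to be an elementary function. The required
commutation follows. The theorems are deduced in section \ref{S:mult}, and
modules are treated in section \ref{S:mod}.

Factorization into chiral blocks and the role of the pentagon are familiar
from Moore and Seiberg \cite{MS}. We use the dihedral coordinates of Brown
\cite{Br}. The passage from a formal series to an elementary function is a
concrete case of the principle that formal functions along a positive curve
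are algebraic, see Hironaka and Matsumura \cite{HM}.

The theorem is an instance of the bootstrap hypothesis, according to which
the consistency of four-point functions implies that of all correlation
functions. There are analytic frameworks that allow more general four-point
functions than OPE-algebras do \cite{HK,Mo1,SS}. For full vertex operator
algebras, Moriwaki \cite{Mo2} proved that all iterated products converge and
are compatible, assuming local $C_1$-cofiniteness over the chiral and
anti-chiral subalgebras. Our result is confined to OPE-algebras, but it needs
no hypothesis of this kind.

One question of \cite{Rthesis} remains open. We do not decide whether three
pairwise local fields on an arbitrary vector space, not assumed to come from
an OPE-algebra or a module, are multiply local. For single-valued fields we
show that this is equivalent to a quantitative form of Dong's lemma.

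\begin{conven}
The ground field $\K$ has characteristic $0$, and $\N=\{0,1,\dots\}$,
$[r]=\{1,\dots,r\}$. The letters $E$ and $U$ denote vector spaces. Spaces of
states are super vector spaces, and fields are tacitly homogeneous for the
parity. A \emph{class} is an element of $\K/\Z$. A subset of $\K^l$ is
\emph{bounded below} if it lies in $\Sigma+\N^l$ for a finite set $\Sigma$,
and \emph{bounded above} if its negative is bounded below. Powers of a series
with constant term $1$ are binomial series. References to \cite{R} use the
numbering of the arXiv version.
\end{conven}

\section{OPE-Algebras}
\label{S:opea}

We fix the notation and list the results of \cite{R} that are needed later.

\medskip

Let $U\{z_1,\dots,z_r\}$ be the space of \emph{distributions}
$f=\sum_{n\in\K^r}f_nz^n$ with $f_n\in U$. The subspace
$U\sq{z_1,\dots,z_r}$ is defined by the condition that the exponents of each
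variable are bounded below, and $U\lau{z_1,\dots,z_r}$ by the further
condition that they are integers.

We write $\vz=(z,\bz)$, $\vn=(n,\bar n)$, $\vz^{\vn}=z^n\bz^{\bar n}$ and
$1=(1,1)$. Let $\vK$ consist of the $\vn$ with $n-\bar n\in\Z$, and put
$(-1)^{\vn}=(-1)^{n-\bar n}$ for such $\vn$. A distribution in
$\vz_1,\dots,\vz_r$ is \emph{single-valued} if the exponents of every $\vz_i$
lie in $\vK$. An $\End(E)$-valued distribution $c$ is a \emph{field} if
$cv\in E\sq{\vz_1,\dots,\vz_r}$ for all $v\in E$.

We regard a permutation $\si$ of $[r]$ as the word $\si1\dots\si r$. Choose
$\epsilon:\K\to\{\pm1\}$ with $\epsilon(0)=1$ and
$\epsilon(h+1)=-\epsilon(h)$. For $i<j$ put
$$
(z_i-z_j)_\si^h
\;:=\;
\begin{cases}
z_i^h(1-z_j/z_i)^h&\text{if $i$ precedes $j$ in $\si$,}\\
\epsilon(h)\,z_j^h(1-z_i/z_j)^h&\text{otherwise.}
\end{cases}
$$
For a family $h=(h_{ij})_{i<j}$ in $\K$, let
$\om_\si^h:=\prod_{i<j}(z_i-z_j)_\si^{-h_{ij}}$. For a family $\vh$ in $\vK$,
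let $\om_\si^{\vh}:=\om_\si^h(z)\,\om_\si^{\bar h}(\bz)$. Here the signs
combine to $(-1)^{\vh_{ij}}$, so $\om_\si^{\vh}$ is independent of
$\epsilon$. A set of families is \emph{reduced} if it is finite and its
elements are pairwise incongruent modulo integers.

Fields $a^1(\vz),\dots,a^r(\vz)$ are \emph{multiply local} if there are a
finite set $H$ of families in $\vK$ and fields $c^{\vh}$ such that
\begin{equation}
\label{E:ope}
\zeta_\si\,a^{\si1}(\vz_{\si1})\cdots a^{\si r}(\vz_{\si r})
\;=\;
\sum_{\vh\in H}\om_\si^{\vh}\;c^{\vh}(\vz_1,\dots,\vz_r)
\end{equation}
for all $\si$, where $\zeta_\si$ is the supersign. We call this an \emph{OPE}
with \emph{exponents} $H$ and \emph{numerators} $c^{\vh}$. By passing to
common denominators we can always make $H$ reduced. For $r=2$ the fields are
called \emph{local}.

A set $S$ of fields is local if all pairs in $S$ are, and multiply local if
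all finite families in $S$ are. It is \emph{uniformly local} if there are
finite sets $H_{ab}\subset\vK$ such that every family in $S$ has an OPE with
exponents $\prod_{i<j}H_{a^ia^j}$. If a vacuum vector $1$ is given, one also
requires that the $c^{\vh}1$ are power series.

The \emph{products} of local fields $a,b$ are the fields $a_{(\vn)}b$ defined
by
\begin{equation}
\label{E:prod}
\sum_{\vn}\vx^{-\vn-1}(a_{(\vn)}b)(\vw)
\;=\;
\sum_{\vh\in H}\vx^{-\vh}\,c^{\vh}(\vw+\vx,\vw),
\end{equation}
where $c^{\vh}$ is expanded in non-negative powers of $x,\bar x$. They are
independent of the chosen OPE \cite[section 3]{R}.

\begin{defi}
An \emph{OPE-algebra} consists of a vector space $V$, an even vector $1$ and
an even linear map $Y:a\mapsto a(\vz)=\sum a_{(\vn)}\vz^{-\vn-1}$ from $V$ to
fields on $V$ with the following properties. The series $a(\vz)1$ is a power
series with constant term $a$. There are even operators $T,\bar T$ that
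annihilate $1$ and satisfy $[T,a(\vz)]=\partial_za(\vz)$ and
$[\bar T,a(\vz)]=\partial_{\bz}a(\vz)$. The set $Y(V)$ is local.
\end{defi}

The algebra is called multiply or uniformly local if $Y(V)$ is. Now let $V$
be just a vector space with an even vector $1$ and even operators $T,\bar T$
that annihilate it. We call a set $S$ of fields on $V$ \emph{generating} if
each $a\in S$ satisfies the two commutation relations above and
$a(\vz)1\in V\pau{\vz}$, and if $V$ is generated from $1$ by the coefficients
of the fields in $S$.

The next statement collects Propositions 2, 3, 4 and the Existence Theorem of
\cite{R}, together with a remark from its section 2. In an expression
$\vx+\vw$ we expand in non-negative powers of the second summand.

\begin{prop}
\label{P:known}
\begin{enumerate}
\item
The fields of an OPE-algebra $V$ are single-valued. We have
$Y(1)=\mathrm{id}$, $Y(Ta)=\partial_zY(a)$ and
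$Y(\bar Ta)=\partial_{\bz}Y(a)$.
\item
For $a,b,v\in V$ there are finitely many $\vh_j\in\vK$ and
$d^j\in V\sq{\vw,\vx}$ with
$$
a(\vx+\vw)b(\vw)v=\sum_j(\vx+\vw)^{-\vh_j}d^j,
\qquad
(a(\vx)b)(\vw)v=\sum_j(\vw+\vx)^{-\vh_j}d^j.
$$
\item
If $S$ is a generating and multiply local set of fields on a vector space
$V$, then $V$ has exactly one multiply local OPE-algebra structure with
vacuum $1$ and $S\subset Y(V)$. \hfill$\square$
\end{enumerate}
\end{prop}

\section{Singularities}
\label{S:sing}

We show that the terms of a reduced OPE cannot cancel, and we bound the
exponents of an OPE in terms of the products.

\medskip

A \emph{face} is an ordered partition $\cB=(B_1,\dots,B_s)$ of $[r]$ into
non-empty \emph{blocks}. Its \emph{dimension} is $r-s$. We write $\si\in\cB$
if the word $\si$ lists first $B_1$, then $B_2$, and so on. A face of
dimension one is an \emph{edge}, and its block with two elements is its
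\emph{label}. A family $h$ \emph{belongs} to $\cB$ if $h_{ij}=0$ whenever
$i,j$ lie in different blocks.

A distribution in $z_1,\dots,z_r$ is \emph{$\cB$-finite} if only finitely
many of its terms have prescribed total degrees in the variables of
$B_1,\dots,B_s$. For a distribution in $\vz_1,\dots,\vz_r$ the same word
means that we prescribe all $2s$ degrees, barred and unbarred. Such
distributions can be multiplied by $\om_\si^h$ if $h$ belongs to $\cB$.

The first proposition is a holomorphic version of the independence lemmas in
\cite{KO} and \cite[section 8]{R}.

\begin{prop}
\label{P:indep}
Let $\si\in\cB$, let $H$ be a reduced set of families in $\K$ belonging to
$\cB$, and let $g^h\in U\{z_1,\dots,z_r\}$ be $\cB$-finite. Then the
coefficients of $f=\sum_{h\in H}\om_\si^hg^h$ span the same subspace of $U$
as the coefficients of all the $g^h$. In particular, $f=0$ only if all $g^h$
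vanish.
\end{prop}

\begin{proof}
Divide $U$ by the span of the coefficients of $f$ and apply linear forms.
Then it suffices to prove the last statement for $U=\K$. Taking homogeneous
components, we may assume that the $g^h$ are finite sums. If they are not all
zero, we get a relation $\sum m_\nu r_\nu=0$ in the ring
$\K\sq{z_{\si1}}\dots\sq{z_{\si r}}$. Here the $r_\nu$ are non-zero rational
functions, and the $m_\nu$ are products of powers of the $z_i$ and $z_i-z_j$
with pairwise incongruent tuples of exponents.

Take a shortest relation of this kind. Its terms are invertible, so there are
at least two. Dividing by the first term and differentiating gives shorter
relations, which must be trivial. Hence $d\log(m_2/m_1)=d\log(r_1/r_2)$. The
right side has integral residues along $z_i=0$ and $z_i=z_j$, which
contradicts the incongruence.
\end{proof}

In an OPE the exponents $h$ and $\bar h$ are congruent. So the barred
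variables suffice to separate the terms, which gives information about the
unbarred ones.

\begin{prop}
\label{P:supp}
Let $\si\in\cB$, let $H$ be a reduced set of families in $\vK$ belonging to
$\cB$, and let $F=\sum_{\vh\in H}\om_\si^{\vh}G^{\vh}$ with $\cB$-finite
$G^{\vh}$.
\begin{enumerate}
\item
If $F$ is zero or single-valued, then so is each $G^{\vh}$.
\item
Let $i$ be the last letter of $B_k$ in $\si$ and
$I=\{i\}\cup B_{k+1}\cup\dots\cup B_s$. If the total degrees of $F$ in
$(z_j)_{j\in I}$ are bounded below, then so are those of $G^{\vh}$. If $k=s$
and the exponents of $z_i$ in $F$ lie in $\Sigma+\N$, then so do those in
$G^{\vh}$. The same holds for the barred variables.
\end{enumerate}
\end{prop}

\begin{proof}
The coefficient of a monomial $z^n$ in $F$ is
$\sum\om_\si^{\bar h}(\bz)\,g^{\vh}$, where $g^{\vh}$ is the coefficient of
$z^n$ in $\om_\si^h(z)G^{\vh}$. The $g^{\vh}$ are $\cB$-finite in the barred
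variables, and the $\bar h$ form a reduced set. By Proposition \ref{P:indep},
every monomial $z^n$ that occurs in $\om_\si^h(z)G^{\vh}$ occurs in $F$.

Now multiply by the inverse of $\om_\si^h(z)$. This series contains only
non-negative integral powers of $z_i$ and is homogeneous in each block. We
obtain ii) and the first case of i). For the second case, decompose the
$G^{\vh}$ according to the classes of the differences $n_j-\bar n_j$ of their
exponents. Multiplication by $\om_\si^{\vh}$ preserves these classes, so the
first case applies.
\end{proof}

Both propositions hold, with the same proofs, if some of the factors
$z_i-z_j$ are replaced by $z_i+z_j$. Part i) shows that the numerators of a
reduced OPE of single-valued fields are single-valued. So are their products.

\begin{prop}
\label{P:div}
Let $a,b$ be local single-valued fields and $H\subset\vK$ a reduced set such
that $a_{(\vn)}b=0$ unless $\vn+1\in H-\N^2$. Then $a,b$ have an OPE with
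exponents $H$.
\end{prop}

\begin{proof}
Choose a reduced OPE such that every element of $H$ has the form $\vh-\vj$
with $\vh$ an exponent and $\vj\in\N^2$. Consider an exponent $\vh$ for which
$j>0$, or which is congruent to no element of $H$. By \eqref{E:prod}, all
derivatives $\partial_{\bz}^{\,l}c^{\vh}$ vanish at $\vz=\vw$.

Let $L$ be a homogeneous component of $c^{\vh}v$. It is a finite sum, so the
Vandermonde determinant gives $L|_{z=w}=0$. Since $L$ is single-valued, the
coefficient in $L$ of each barred monomial is a monomial times a polynomial
in $z,w$. Thus $L$ is divisible by $z-w$, and the quotient obeys the same
lower bounds on its exponents. So $c^{\vh}$ is $z-w$ times a field.

Repeating this step and its barred version lowers $\vh$ to the corresponding
element of $H$. If there is none, then $L$ is divisible by all powers of
$z-w$, and $c^{\vh}=0$.
\end{proof}

\section{The State-Field Correspondence}
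\label{S:Y}

We deduce from duality that $Y$ preserves products, and we obtain a
quantitative form of Dong's lemma for the fields of an OPE-algebra.

\medskip

\begin{defi}
Pairwise local single-valued fields $a,b,c$ satisfy \emph{Dong's condition}
if every $a_{(\vn)}b$ is local to $c$ and the set of sums $\vn+\vm$ with
$(a_{(\vn)}b)_{(\vm)}c\ne0$ is bounded above.
\end{defi}

\begin{prop}
\label{P:Y}
In any OPE-algebra we have $Y(a_{(\vn)}b)=Y(a)_{(\vn)}Y(b)$, and any three
fields satisfy Dong's condition.
\end{prop}

\begin{proof}
Take a reduced OPE of $Y(a),Y(b)$ and apply it to $v\in V$. Substituting
$\vz=\vx+\vw$ gives
$$
a(\vx+\vw)b(\vw)v\;=\;\sum_{\vh}\vx^{-\vh}c^{\vh}(\vx+\vw,\vw)v.
$$
Compare this with the first equation of Proposition \ref{P:known}\,ii). In
each total degree, both right sides are finite sums of products of powers of
$\vx$, $\vw$ and $\vx+\vw$, and the exponents of $\vx+\vw$ lie in $\vK$. Write
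their difference with a reduced set of exponents. By Proposition
\ref{P:supp}\,i) its numerators vanish. So the two sums also agree when they
are expanded in powers of $\vx$, that is,
$$
(a(\vx)b)(\vw)v\;=\;\sum_{\vh}\vx^{-\vh}c^{\vh}(\vw+\vx,\vw)v.
$$
In view of \eqref{E:prod} this is the first claim. The total degrees of the
right side are bounded below. Hence the sums $\vn+\vm$ with
$(a_{(\vn)}b)_{(\vm)}v\ne0$ are bounded above. The second claim now follows
from the first.
\end{proof}

\section{Factorization}
\label{S:fact}

We separate the unbarred from the barred variables and reduce multiple
locality to a condition on faces of dimension two.

\medskip

A \emph{factorization} of $F\in E\{\vz_1,\dots,\vz_r\}$ consists of a
bilinear map $\sq{\ ,\ }:U\times\bU\to E$ and distributions
$f\in U\{z_1,\dots,z_r\}$, $\bff\in\bU\{\bz_1,\dots,\bz_r\}$ with
$F=\sq{f,\bff}$. It is \emph{minimal} if the coefficients of $f$ and $\bff$
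span $U$ and $\bU$ and the left and right kernels of the bilinear map are
zero.

In a minimal factorization, a finite sum $\sum\kappa_nf_n$ vanishes iff
$\sum\kappa_nF_{n,\bar n}=0$ for all $\bar n$, and likewise for $\bff$. These
relations define $U$ and $\bU$. Hence a minimal factorization exists and is
unique up to a unique isomorphism. Moreover, a monomial $z^n$ occurs in $f$
iff it occurs in $F$.

In the rest of this section, $a^1,\dots,a^r$ are single-valued fields on $E$
with $r\ge3$, and \emph{every proper subfamily is multiply local}. Fix a
reduced OPE of $a^i,a^j$ with exponents $H_{ij}$ for each $i<j$. Given
$v\in E$ and $\vd\in\vK$, let $F_\si$ be the component of total degree $\vd$
of
$$
\zeta_\si\,a^{\si1}(\vz_{\si1})\cdots a^{\si r}(\vz_{\si r})v.
$$
The degrees of $F_\si$ in the variables of any final segment of $\si$ are
bounded below. For a proper segment this follows from its OPE, and for the
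whole word from homogeneity.

We say that $F=(F_\si)$ \emph{splits} along a face $\cB$ if
\begin{equation}
\label{E:split}
F_\si\;=\;\sum_{\vh\in H}\om_\si^{\vh}\,G^{\vh}
\qquad\text{for all $\si\in\cB$}.
\end{equation}
Here $H$ is a reduced set of families belonging to $\cB$. We require that
each $G^{\vh}$ is $\cB$-finite as a distribution in the $z_i$ with values in
$E\{\bz_1,\dots,\bz_r\}$, and also with the roles of $z$ and $\bz$ exchanged.

\begin{prop}
\label{P:proper}
The family $F$ splits along every face with at least two blocks. For an edge
with label $\{i,j\}$ one may take $H=H_{ij}$. The $G^{\vh}$ are
single-valued, and for $i\in B_k$ their degrees in the unbarred or in the
barred variables of $\{i\}\cup B_{k+1}\cup\dots\cup B_s$ are bounded below.
\end{prop}

\begin{proof}
Multiply reduced OPEs of the blocks, apply the result to $v$, and take the
component of degree $\vd$. This gives \eqref{E:split} with $G^{\vh}$ that are
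$\cB$-finite in all the variables together. The last sentence follows from
Proposition \ref{P:supp}, applied to a word in which $i$ is the last letter
of $B_k$.

Now prescribe the unbarred degrees of all blocks. Then the exponents of each
$z_i$ in $G^{\vh}$ are bounded below and their sum is fixed. So only finitely
many unbarred monomials occur. The barred case is the same.
\end{proof}

\begin{prop}
\label{P:blocks}
Suppose that $F$ splits along $\cB$, and let $f,\bff$ be a minimal
factorization of $F_\si$ for some $\si\in\cB$. Then there are decompositions
$U=\bigoplus U^{\vh}$ and $\bU=\bigoplus\bU^{\vh}$ with
$\sq{U^{\vh},\bU^{\vh'}}=0$ for $\vh\ne\vh'$, and $\cB$-finite distributions
$g^{\vh},\bar g^{\vh}$ whose coefficients span $U^{\vh},\bU^{\vh}$, such that
$$
f_\tau=\sum_{\vh}\om_\tau^h(z)\,g^{\vh},
\qquad
\bff_\tau=\sum_{\vh}\om_\tau^{\bar h}(\bz)\,\bar g^{\vh}
$$
is a minimal factorization of $F_\tau$ for every $\tau\in\cB$, and
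$f_\si=f$, $\bff_\si=\bff$.
\end{prop}

\begin{proof}
Choose minimal factorizations $G^{\vh}=\sq{g^{\vh},\bar g^{\vh}}$ and form
the orthogonal direct sum of their spaces. The $g^{\vh},\bar g^{\vh}$ are
$\cB$-finite, since their monomials occur in $G^{\vh}$. The formulas define a
factorization of $F_\tau$, which is minimal by Proposition \ref{P:indep}. By
uniqueness we can identify the one for $\tau=\si$ with $f,\bff$.
\end{proof}

\begin{prop}
\label{P:glue}
Suppose that for all $v$ and $\vd$ the family $F$ splits along every face of
dimension two. Then $a^1,\dots,a^r$ have an OPE with exponents
$\prod_{i<j}H_{ij}$.
\end{prop}

\begin{proof}
Fix $v$ and $\vd$. Let $\{\si,\tau\}$ be an edge with label $\{i,j\}$.
Propositions \ref{P:proper} and \ref{P:blocks} \emph{transport} a minimal
factorization of $F_\si$ to one of $F_\tau$ with the same spaces, and they
grade $U$ and $\bU$ by the class of $h_{ij}$. By Proposition \ref{P:indep}
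the transport and the grading can be read off from any expression
\begin{equation}
\label{E:edge}
f_\si\;=\;\sum_\la(z_i-z_j)_\si^{-h_\la}\,g^\la
\end{equation}
in which $\la$ runs over finitely many classes, $h_\la\in\la$, and the
$g^\la$ are finite with respect to the edge. Namely, $f_\tau$ is the same sum
with $\tau$ in place of $\si$, and the part of $U$ of degree $\la$ is spanned
by the coefficients of $g^\la$. The same holds for $\bff$.

Let the edge lie in a face $\cB$ of dimension two. The formula of Proposition
\ref{P:blocks} for $\cB$ has the form \eqref{E:edge}. Indeed, the factors of
$\om_\si^h$ other than the one for $\{i,j\}$ are the same for $\si$ and
$\tau$, and their product with $g^{\vh}$ is finite with respect to the edge.
So transport around $\cB$ is the identity. Moreover, the edge grades $U$ by
assigning the class of $h_{ij}$ to $U^{\vh}$. Thus the gradings defined by
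the edges of $\cB$ commute, and they depend only on the labels.

The faces of dimension two are the squares and hexagons in the Coxeter
presentation of the symmetric group. Hence transport from one word gives
well-defined minimal factorizations $f_\si,\bff_\si$ of all the $F_\si$, with
the same $U$ and $\bU$.

An edge with label $\{i,j\}$ is an ordering of $r-1$ blocks. Exchanging two
adjacent blocks gives another edge of a common face of dimension two. So all
edges with this label define the same grading. Any two labels occur in a
common face of dimension two, so these gradings commute. We obtain
decompositions of $U$ and $\bU$, indexed by $\vh\in\prod H_{ij}$, in which
summands with different indices are orthogonal.

Let $f_\si^{\vh}$ be the components of $f_\si$. Their degrees in the final
segments of $\si$ are bounded below. Hence
$e^{\vh}:=(\om_\si^h)^{-1}f_\si^{\vh}$ is defined, and its exponents of
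$z_{\si r}$ are bounded below. By the definition of transport, $e^{\vh}$ is
the same at both ends of an edge, so it is independent of $\si$. It follows
that the exponents of every variable in $e^{\vh}$ are bounded below. As
$e^{\vh}$ is homogeneous, it is a finite sum. Define $\bar e^{\vh}$ in the
same way. Then
$$
F_\si\;=\;\sum_{\vh}\om_\si^{\vh}\,\sq{e^{\vh},\bar e^{\vh}}
\qquad\text{for all $\si$.}
$$
Let $c^{\vh}v$ be the sum of the $\sq{e^{\vh},\bar e^{\vh}}$ over all $\vd$.
By Proposition \ref{P:supp}\,i) it is uniquely determined, hence linear in
$v$. By Proposition \ref{P:supp}\,ii), with each letter in turn in last
position, it lies in $E\sq{\vz_1,\dots,\vz_r}$. So the $c^{\vh}$ are fields
that satisfy \eqref{E:ope}.
\end{proof}

\section{The Pentagon}
\label{S:pent}

We prove that for three fields satisfying Dong's condition, $F$ splits along
the face with a single block.

\medskip

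In this section $a,b,c$ satisfy Dong's condition and are placed at
$\vz_1,\vz_2,\vz_3$. We fix $v,\vd$ and write $F_{abc},F_{bac},\dots$ for the
$F_\si$. Let $F_{(ab)c}$ and $F_{c(ab)}$ be obtained in the same way as
$F_{abc}$ and $F_{cab}$, with $a(\vz_1)b(\vz_2)$ replaced by
$$
\sum_{\vn}(\vz_1-\vz_2)^{-\vn-1}(a_{(\vn)}b)(\vz_2).
$$
Here $\vz_1-\vz_2$ counts as a new variable.

We divide all these series by $\vz_2^{\vd}$, so that they have degree zero.
Since they are single-valued, we can also substitute $\vz_3=-\vw$. The two
expansions of $(\vz_i-\vz_3)^{-\vh}$ then become those of
$(\vz_i+\vw)^{-\vh}$, with no signs.

The \emph{dihedral coordinates} $u_i$, $i\in\Z/5$, are
\begin{gather*}
u_{-2}=\frac{z_1}{z_1+w},\qquad
u_{-1}=\frac{z_1-z_2}{z_1},\qquad
u_0=\frac{w}{z_2+w},\\
u_1=\frac{z_2+w}{z_1+w},\qquad
u_2=\frac{z_2(z_1+w)}{z_1(z_2+w)}.
\end{gather*}
They satisfy $u_i+u_{i-2}u_{i+2}=1$. The ratios of the six linear forms are
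monomials in them:
$$
\frac{z_2}{z_1}=u_1u_2,\qquad
\frac{w}{z_1}=\frac{u_0u_1}{u_{-2}},\qquad
\frac{z_1+w}{z_1}=\frac1{u_{-2}},\qquad
\frac{z_2+w}{z_1}=\frac{u_1}{u_{-2}}.
$$
Let $R$ be the ring of rational functions generated by the $u_i^{\pm1}$. The
ring of \emph{elementary functions} is
$\cE:=\bigoplus_{\la\in(\K/\Z)^5}u^\la R$, obtained by adjoining all formal
powers of the $u_i$. The relations give
$$
u_{i-2}=1-u_iu_{i+1},\qquad
u_{i-1}=\frac{1-u_{i+1}}{1-u_iu_{i+1}},\qquad
u_{i+2}=\frac{1-u_i}{1-u_iu_{i+1}}.
$$
So $\cE$ maps to the \emph{corner} $C_i:=\K\sq{u_i,u_{i+1}}$.

Let $\cO_i:=\K[u_{i+1}]\pau{u_i}=\K[u_{i-1}]\pau{u_i}$. In this ring
$u_{i\pm2}\equiv1$ and $u_{i-1}+u_{i+1}\equiv1$ modulo $u_i$. The \emph{side}
$W_i$ is obtained from $\cO_i$ by adjoining all formal powers of
$u_{i-1},u_i,u_{i+1}$. It is a direct sum indexed by triples of classes.
There are compatible ring homomorphisms
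$$
\cE\to W_i,\qquad W_i\to C_{i-1},\qquad W_i\to C_i,
$$
which we call \emph{expansions}. We define $C_i(U)$ and $W_i(U)$ in the same
way with coefficients in $U$, and put $\cE(U)=U\otimes\cE$.

The following table gives other coordinates. In row $i$ the functions $p,y,q$
differ from $u_{i-1},u_i,u_{i+1}$ by monomials in $u_{i\pm2}$, and $p+q=1$.
Thus $\cO_i=\K[q]\pau{y}$, and $W_i$ is spanned by the subspaces
$p^\alpha y^\beta q^\gamma\cO_i$. The next two functions differ from
$u_i,u_{i+1}$ by monomials in the other three $u_j$, so they are coordinates
of $C_i$. The last column names a series $F_i$ in these coordinates and their
barred partners.
$$
\renewcommand{\arraystretch}{1.9}
\begin{array}{r|ccc|cc|c}
i&p&y&q&\multicolumn{2}{c|}{C_i}&F_i\\
\hline
-1&\frac{z_2}{z_2+w}&\frac{z_1-z_2}{z_2}&\frac{w}{z_2+w}
 &\frac{z_1-z_2}{z_2}&\frac{w}{z_2}&F_{(ab)c}\\
0&\frac{z_1-z_2}{z_1}&\frac{w}{z_2}&\frac{z_2}{z_1}
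 &\frac{w}{z_2}&\frac{z_2}{z_1}&F_{abc}\\
1&\frac{w}{z_2+w}&\frac{z_2+w}{z_1}&\frac{z_2}{z_2+w}
 &\frac{w}{z_1}&\frac{z_2}{w}&F_{acb}\\
2&\frac{w}{z_1+w}&\frac{z_2(z_1+w)}{z_1w}&\frac{z_1}{z_1+w}
 &\frac{z_2}{z_1}&\frac{z_1}{w}&F_{cab}\\
-2&\frac{z_2}{z_1}&\frac{z_1}{w}&\frac{z_1-z_2}{z_1}
 &\frac{z_2}{w}&\frac{z_1-z_2}{z_2}&F_{c(ab)}
\end{array}
$$

All expansions are injective, with coefficients in any $U$. For the maps out
of $W_i(U)$, apply Proposition \ref{P:indep} with $r=2$ to the coefficient of
each power of $y$. For $\cE(U)\to C_0(U)$, apply it with $r=3$; the other
cases then follow by compatibility. Passing to quotients of $U$, we see that
expansions preserve the span of the coefficients. So do the changes of
coordinates.

Below we regard barred series as elements of $W_i(\bU)$ or $C_i(\bU)$. The
notation $\sq{f,\bff}$ means that $\bff$ is written in the barred variables.
The notation $f\cdot\bff$ means that both factors are written in the same
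variables and multiplied by means of $\sq{\ ,\ }$.

\begin{prop}
\label{P:sides}
For each $i$ there are spaces $U=\bigoplus U^\nu$ and $\bU=\bigoplus\bU^\nu$,
indexed by finitely many triples $\nu$ of classes, a bilinear map with
$\sq{U^\nu,\bU^{\nu'}}=0$ for $\nu\ne\nu'$, and elements
$$
f_i=\sum_\nu m_\nu g_\nu\in W_i(U),\qquad
\bff_i=\sum_\nu m_\nu\bar g_\nu\in W_i(\bU)
$$
whose expansions are minimal factorizations of $F_{i-1}$ and $F_i$. Here
$m_\nu=p^\alpha y^\beta q^\gamma$ with $(\alpha,\beta,\gamma)\in\nu$, and
$g_\nu\in U^\nu[q]\pau{y}$, $\bar g_\nu\in\bU^\nu[q]\pau{y}$. There is an
$N\in\N$ such that the coefficient of $y^n$ in $g_\nu$ and $\bar g_\nu$ has
degree at most $n+N$.
\end{prop}

\begin{proof}
For $i=0,1,2,-2$ we use \eqref{E:split} for the edges $\{abc,bac\}$,
$\{abc,acb\}$, $\{acb,cab\}$, $\{cab,cba\}$, respectively. For $i=-1$ we use
OPEs of the fields $a_{(\vn)}b$ with $c$. By Dong's condition and Proposition
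\ref{P:div}, their exponents can be taken to be $H-\vn$, where $H$ is a fixed
reduced set.

In each case we get a sum whose two expansions are $F_{i-1}$ and $F_i$. For
$i=0,-2$ one of these two identities is the definition \eqref{E:prod}. The
unbarred parts of the terms of the sum are as follows, where always
$j+k+l=h$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|rl|l}
i&\multicolumn{2}{c|}{\text{term}}&\text{bounded below}\\
\hline
0&z_1^jz_2^kw^l(z_1-z_2)^{-h}&=p^{-h}y^lq^{k+l}&l,\ j+l,\ k+l\\
1&z_1^jz_2^kw^l(z_2+w)^{-h}&=p^ly^{-j}q^k&k,\ l\\
2&z_1^jz_2^kw^l(z_1+w)^{-h}&=p^{k+l}y^kq^{j+k}&k,\ j+k,\ k+l\\
-2&z_1^jz_2^kw^l(z_1-z_2)^{-h}&=p^ky^{-l}q^{-h}&j,\ k\\
-1&(z_1-z_2)^jz_2^kw^l(z_2+w)^{-h}&=p^{j+k}y^jq^l&j,\ j+k,\ l
\end{array}
$$
In the first four rows $h$ takes finitely many values, and the bounds are
those of Proposition \ref{P:proper}. Rows $0$ and $-2$ show that in
$F_{(ab)c}$ and $F_{c(ab)}$ the exponents of the corner coordinates are
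bounded below. Proposition \ref{P:supp}\,ii), applied to each coefficient of
a power of $\vz_1-\vz_2$, then gives the bounds in the last row. In that row
$h-j$ takes finitely many values.

So in every row the exponents $\alpha,\beta,\gamma$ of $p,y,q$ are bounded
below, and $\alpha+\gamma-\beta$ is bounded above. The barred exponents
satisfy the same conditions and are congruent to the unbarred ones. For each
triple $\nu$ of classes we extract a sufficiently low monomial $m_\nu$ and
substitute $p=1-q$. The sum takes the form $\sum m_\nu\bar m_\nu\Phi_\nu$,
where $\Phi_\nu$ is a power series with terms
$y^nq^j\bar y^{\bar n}\bar q^{\bar\jmath}$ satisfying $j\le n+N$ and
$\bar\jmath\le\bar n+N$.

Take minimal factorizations $\Phi_\nu=\sq{g_\nu,\bar g_\nu}$ and form the
orthogonal sum. The degree bounds pass to $g_\nu$ and $\bar g_\nu$. The
expansions of $f_i,\bff_i$ are minimal factorizations because expansions
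preserve spans.
\end{proof}

Start from side $0$. By uniqueness of minimal factorizations we can identify
the spaces for the sides $\pm1$, and then for the sides $\pm2$, with those
for side $0$. We do this so that neighbouring $f_i$, and neighbouring
$\bff_i$, have the same expansions in $C_{-2},C_{-1},C_0,C_1$.

In the remaining corner $C_2$, let $\phi,\bar\phi$ be the expansions of
$f_2,\bff_2$. Those of $f_{-2},\bff_{-2}$ are then $M\phi,\bar M\bar\phi$ for
automorphisms $M,\bar M$ of $U,\bU$ with
\begin{equation}
\label{E:isom}
\sq{Me,\bar M\bar e}=\sq{e,\bar e}.
\end{equation}

Side $i$ defines three commuting gradings
$\Lambda^i_{i-1},\Lambda^i_i,\Lambda^i_{i+1}$ of $U$, by the classes of the
exponents of $u_{i-1},u_i,u_{i+1}$. It defines the adjoint gradings on $\bU$.
The gradings $\Lambda^i_i$ and $\Lambda^i_{i+1}$ can be read off from the
expansion in $C_i$: the part of degree $\la$ is spanned by the coefficients
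of the terms whose exponent of $u_i$, respectively $u_{i+1}$, lies in $\la$.
The same applies to $C_{i-1}$. Hence two adjacent sides define the same two
gradings at their common corner, except at $C_2$, where they differ by $M$.

Put
$$
\xi=\frac{z_1}{z_2},\qquad \eta=\frac{w}{z_1},\qquad t=\xi\eta=\frac{w}{z_2}.
$$
The \emph{reflection} $\rho$ is the involution of $R$ given by
\begin{equation}
\label{E:rho}
\rho\xi=\frac{\xi+t}{\xi-1}=-\xi\,\frac{1+\eta}{1-\xi},\qquad
\rho\eta=\frac{t-\eta}{1+\eta}=-\eta\,\frac{1-\xi}{1+\eta},\qquad
\rho t=t.
\end{equation}
One checks that $\rho u_i=u_{-i}$. So $\rho$ extends to $\cE$ and to
isomorphisms $W_i\to W_{-i}$ and $C_i\to C_{-i-1}$ that commute with
expansions. Its essential property is
\begin{equation}
\label{E:cancel}
(1-\xi)(1-\rho\xi)\;=\;1+t\;=\;(1+\eta)(1+\rho\eta).
\end{equation}

\begin{prop}
\label{P:mono}
We have $M^2=1$, and $M$ preserves the grading $\Lambda^0_0$.
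\end{prop}

\begin{proof}
The grading of side $0$ may also be described by the classes of
$\alpha,\gamma,\la$ in $t^\alpha\xi^\gamma(\xi-1)^\la$. The class of $\alpha$
is the degree for $\Lambda^0_0$. Fix $\alpha,\gamma$, let $P$ be the
projection of $U$ onto the part with these two classes, and put
$m=t^\alpha\xi^\gamma$.

The derivations $\xi\partial_\xi$ and $\eta\partial_\eta$ preserve $R$. So
they act on $\cE$, on the sides and on the corners, compatibly with
expansions. For a polynomial $\Theta$ in them, put
$$
G_i\;:=\;\Theta(m^{-1}Pf_i)\cdot\rho(m^{-1}\bff_{-i})\;\in\;W_i(E),
\qquad -2\le i\le2.
$$
Neighbouring $G_i$ have the same expansions in $C_{-2},C_{-1},C_0,C_1$. We
shall show that $G_0$ is elementary.

Take the terms of $F_{bac}$ whose exponents of $w$ and $z_1$ are congruent to
$\alpha$ and $\gamma$, and divide by $m\bar m$. This gives a series
$J\in E\lau{\xi,\eta,\bar\xi,\bar\eta}$. We apply Proposition \ref{P:proper}
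to the two edges at $bac$. A monomial $z_1^jz_2^{-j-l}w^l$ equals
$\xi^jt^l=\eta^{-j}t^{j+l}$. For the edge $\{abc,bac\}$ the numbers $-j$ and
$j+l$ are bounded below. Absorbing integral powers of $\xi-1$ and $\bar\xi-1$
into the numerators, we get finite sums
\begin{equation}
\label{E:first}
\begin{split}
J&=\sum_\la(1-\xi)^\la(1-\bar\xi)^\la J_\la,\\
\sq{m^{-1}Pf_0,\,m^{-1}\bff_0}&=\sum_\la(\xi-1)^\la(\bar\xi-1)^\la J_\la
\end{split}
\end{equation}
with the same $J_\la\in E\lau{\eta,t,\bar\eta,\bar t}$. For the edge
$\{bac,bca\}$ the numbers $j$ and $l$ are bounded below, and we get
\begin{equation}
\label{E:second}
J=\sum_\mu(1+\eta)^\mu(1+\bar\eta)^\mu J'_\mu,
\qquad J'_\mu\in E\lau{\xi,t,\bar\xi,\bar t}.
\end{equation}

Apply $\Theta$ to the unbarred variables of $J$, and then substitute
$\bar\xi=\rho\xi$, $\bar\eta=\rho\eta$. By \eqref{E:rho} the result is a
well-defined series $J^\Theta\in E\lau{\xi,\eta}$. Consider the subspaces
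$$
A:=E\lau{\eta,t}[(1-\xi)^{-1}],\qquad
A':=E\lau{\xi,t}[(1+\eta)^{-1}]
$$
of $E\lau{\xi,\eta}$. In \eqref{E:first}, the derivatives only introduce
integral powers of $1-\xi$, and by \eqref{E:cancel} the non-integral powers
combine to $(1+t)^\la$. By \eqref{E:rho}, $\rho\eta$ is a power series in
$\eta,t$ without constant term, and its inverse is
$-(1+\eta)\eta^{-1}(1-\xi)^{-1}$. Therefore $J^\Theta\in A$. In the same way,
\eqref{E:second} gives $J^\Theta\in A'$, because $\rho\xi$ is a power series
in $\xi,t$ without constant term.

On side $0$ we have $y=t$ and $q=1/\xi$, so $\eta=qy$ and $A$ embeds in
$W_0(E)$. The same computation with the second line of \eqref{E:first} shows
that $G_0$ is the image of $J^\Theta$. Indeed, $(\xi-1)^\la$ and
$(1-\xi)^\la$ have the same logarithmic derivatives, and
$(\xi-1)^\la\rho((\xi-1)^\la)=(1+t)^\la$ in $\cE$.

For large $n$, the series $(1-\xi)^n(1+\eta)^nJ^\Theta$ lies in
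$E\lau{\eta,t}\cap E\lau{\xi,t}$. So in its terms $\xi^j\eta^l$ the integer
$j-l$ is bounded on both sides. Thus
$$
(1-\xi)^n(1+\eta)^n\,G_0\;=\;\sum_j\xi^j\psi_j(t),
$$
a finite sum with $\psi_j\in E\lau{t}$. In $C_0=\K\sq{t,1/\xi}$ this is also
the expansion of $(1-\xi)^n(1+\eta)^nG_1$. On side $1$ we have
\begin{equation}
\label{E:side1}
p=t/(1+t),\qquad y=(1+t)/\xi,\qquad q=1/(1+t).
\end{equation}
So in any element of $W_1(E)$, the coefficient of a power of $\xi$ is an
elementary function of $t$. Hence the $\psi_j$ are elementary, and $G_0$ is
the expansion of some $G\in\cE(E)$.

Since expansions are injective, $G_{\pm1}$ and then $G_{\pm2}$ are expansions
of $G$ as well. In particular, $G_2$ and $G_{-2}$ have the same expansion in
$C_2$. In terms of the bilinear map
$$
\delta(e,\bar e):=\sq{Pe,\bar M\bar e}-\sq{PMe,\bar e}
$$
this says that
$$
\delta\bigl(\Theta(m^{-1}\phi),\,\rho(m^{-1}\bar\phi)\bigr)=0
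\quad\text{in }C_2(E)=E\sq{1/\xi,1/\eta}
$$
for every $\Theta$. Each coefficient of the left side is a finite sum, and
$\Theta$ multiplies the monomial $\xi^j\eta^l$ by $\Theta(j,l)$. By
polynomial interpolation, $\delta$ vanishes on every pair formed by a
coefficient of $m^{-1}\phi$ and a coefficient of $\rho(m^{-1}\bar\phi)$.
These coefficients span $U$ and $\bU$, so $\delta=0$.

By \eqref{E:isom} and non-degeneracy we obtain $M^{-1}P=PM$. The projections
$P$ add up to the identity, so $M^{-1}=M$. Hence $M$ commutes with every $P$.
\end{proof}

\begin{prop}
\label{P:three}
The family $F$ splits along the face with the single block $\{1,2,3\}$.
\end{prop}

\begin{proof}
The grading $\Lambda^1_0=\Lambda^0_0=\Lambda^{-1}_0$ commutes with
$\Lambda^{-1}_{-2}=\Lambda^{-2}_{-2}$. The latter is the image of
$\Lambda^2_{-2}$ under $M$. By Proposition \ref{P:mono}, $\Lambda^1_0$
therefore commutes with $\Lambda^2_{-2}$. The other two gradings are common
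to the sides $1$ and $2$. So all the gradings of these two sides commute. Let
$Q$ be the projection onto one of their joint homogeneous components.

Then $Qf_1$ has a single summand $m_\nu Qg_\nu$. By \eqref{E:side1} and the
degree bound in Proposition \ref{P:sides}, there are $h,\alpha,\beta\in\K$
such that
$$
(1+t)^hQf_1\;=\;t^\alpha\sum_{n\ge0}\xi^{-\beta-n}L_n(t)
$$
with polynomials $L_n$. On side $2$ we have $p=\eta/(1+\eta)$,
$y=(1+\eta)/t$ and $q=1/(1+\eta)$. This gives in the same way
$$
(1+\eta)^{h'}Qf_2\;=\;\eta^{\alpha'}\sum_{n\ge0}t^{-\beta'-n}L'_n(\eta)
$$
with polynomials $L'_n$ of degree at most $n+N$.

Put $\kappa=(1+t)^h(1+\eta)^{h'}\in\cE$. On side $1$ the second factor is a
binomial series in $\eta=t/\xi$. So in $\kappa Qf_1$ the coefficient of each
power of $\xi$ is $t^\alpha$ times a polynomial in $t$. Hence the expansions
of $\kappa Qf_1$ in $C_0$ and $C_1$ are the same formal series $\psi$ in
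$\xi,t$, and its exponents of $t$ are bounded below.

The series $\psi$ is also the expansion of $\kappa Qf_2$ in $C_1$, where
$(1+t)^h=t^h(1+1/t)^h$. So its exponents of $t$ are bounded above, and only
finitely many occur. Finally, $\psi$ is the expansion of
$\kappa Qf_0\in W_0(U)$, in which the coefficient of each power of $t$ is
elementary. Thus $Qf_0$ is elementary.

Summing over $Q$, we find that all the $f_i$ are expansions of one element
$f\in\cE(U)$. The adjoint gradings of $\bU$ commute as well, so the same
argument gives $\bff\in\cE(\bU)$. Let $f^\la,\bff^\la$ be their components
for $\la\in(\K/\Z)^5$. For each $i$, the coefficients of $f^\la$ have degree
$\la_i$ with respect to $\Lambda^i_i$, because expansions preserve spans. The
same holds for $\bff^\la$. So $\sq{f^\la,\bff^{\la'}}=0$ for $\la\ne\la'$,
and $F_{abc}=\sum_\la\sq{f^\la,\bff^\la}$.

In this sum the barred and unbarred exponents of each linear form are
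congruent. Restoring $\vz_3$ and $\vz_2^{\vd}$, we obtain
\begin{equation}
\label{E:final}
F_\si\;=\;\sum_{\vh\in H}\om_\si^{\vh}L^{\vh}
\end{equation}
for $\si=abc$, with a reduced set $H$ of families in $\vK$ and finite sums
$L^{\vh}$. Suppose that \eqref{E:final} holds for $\si$, and let
$\{\si,\tau\}$ be an edge. Both sides of \eqref{E:final} can be written in
the form \eqref{E:split} for this edge, with common exponents. By Proposition
\ref{P:supp}\,i) the numerators agree, so \eqref{E:final} holds for $\tau$.
Hence it holds for all six words.
\end{proof}

\section{Multiple Locality}
\label{S:mult}

We deduce two criteria for multiple locality, the main theorem, and the
existence theorem.

\medskip

\begin{converse}
Three pairwise local single-valued fields are multiply local iff they satisfy
Dong's condition.
\end{converse}

\begin{proof}
Dong's condition implies multiple locality by Propositions \ref{P:three} and
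\ref{P:glue}. The other direction is contained in the proof of Dong's lemma
in \cite[section 4]{R}. It shows that an OPE of $a,b,c$ yields an OPE of
$a_{(\vn)}b$ and $c$ whose exponents are the $\vh_{13}+\vh_{23}+\vj$ with
$\vn=\vh_{12}-1-\vj$ and $\vj\in\N^2$. Hence $(a_{(\vn)}b)_{(\vm)}c$ vanishes
unless $\vn+\vm$ lies in one of the finitely many sets
$\vh_{12}+\vh_{13}+\vh_{23}-(2,2)-\N^2$.
\end{proof}

\begin{triple}
Let $S$ be a local set of single-valued fields in which any three fields, not
necessarily distinct, are multiply local. For $a,b\in S$ let $H_{ab}$ be the
exponents of a reduced OPE. Then every family $a^1,\dots,a^r$ in $S$ has an
OPE with exponents $\prod_{i<j}H_{a^ia^j}$.
\end{triple}

\begin{proof}
We use induction on $r$ and Proposition \ref{P:glue}. For $r=3$ the splitting
along the only face of dimension two follows from the hypothesis. For $r\ge4$
every face of dimension two has at least two blocks, so Proposition
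\ref{P:proper} applies.
\end{proof}

\begin{thm}
Let $V$ be an OPE-algebra. For $a,b\in V$ choose a reduced set
$H_{ab}\subset\vK$ with
$a(\vz)b\in\sum_{\vh\in H_{ab}}\vz^{-\vh}V\pau{\vz}$.
\begin{enumerate}
\item
The space $Y(V)$ is closed under the products of fields, and $Y:V\to Y(V)$ is
an isomorphism of OPE-algebras.
\item
Any $a^1,\dots,a^r\in V$ have an OPE with exponents $\prod_{i<j}H_{a^ia^j}$.
For $v\in V$ its numerators satisfy
$$
c^{\vh}v\;\in\;\sum_{\vh_i\in H_{a^iv}}
\vz_1^{-\vh_1}\cdots\vz_r^{-\vh_r}\,V\pau{\vz_1,\dots,\vz_r}.
$$
\item
$V$ is uniformly local, and in particular multiply local.
\end{enumerate}
\end{thm}

\begin{proof}
i)\: The map $Y$ is injective, preserves the identity by Proposition
\ref{P:known}\,i), and preserves the products by Proposition \ref{P:Y}.

ii)\: By Proposition \ref{P:Y} and the converse of Dong's lemma, any three
fields of $V$ are multiply local. By i) and Proposition \ref{P:div}, the
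fields $Y(a),Y(b)$ have an OPE with exponents $H_{ab}$. The triple criterion
gives the first claim. The second follows from Proposition \ref{P:supp}, with
each letter in turn in last position.

iii)\: We may choose $H_{a1}=\{0\}$. Then the $c^{\vh}1$ are power series by
ii).
\end{proof}

\begin{exthm}
Let $S$ be a generating set of single-valued fields on a vector space $V$.
The following statements are equivalent.
\begin{enumerate}
\item
$V$ has an OPE-algebra structure with vacuum $1$ and $S\subset Y(V)$.
\item
$S$ is local, and any three fields in $S$ satisfy Dong's condition.
\item
$S$ is local, and any three fields in $S$ are multiply local.
\item
$S$ is uniformly local.
\end{enumerate}
If they hold, the structure in \textup{i)} is unique.
\end{exthm}

\begin{proof}
Statement i) implies ii) by Proposition \ref{P:Y}, and ii) implies iii) by
the converse of Dong's lemma. If iii) holds, the triple criterion gives OPEs
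with exponents depending only on pairs, and the $c^{\vh}1$ are power series
by Proposition \ref{P:supp}\,ii). This is iv). Proposition
\ref{P:known}\,iii) shows that iv) implies i). It also gives uniqueness,
since by the Theorem every OPE-algebra structure is multiply local.
\end{proof}

\section{Modules}
\label{S:mod}

We extend the main theorem to modules and simplify their definition.

\medskip

Let $V$ be an OPE-algebra. Let $Y_E$ be an even linear map from $V$ to
single-valued fields on $E$ with $Y_E(Ta)=\partial_zY_E(a)$ and
$Y_E(\bar Ta)=\partial_{\bz}Y_E(a)$. In \cite[section 8]{R}, $E$ is called
\emph{dual} if there are finite sets $H_{ab}\subset\vK$, for $a\in V$ and
$b\in V\cup E$, with the following property. For $a,b\in V$ and $v\in E$, the
series $a(\vx+\vw)b(\vw)v$ and $(a(\vx)b)(\vw)v$ are the two expansions of
one finite sum of terms
$$
\vx^{-\vh}(\vx+\vw)^{-\vh'}\vw^{-\vh''}g,
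\qquad
\vh\in H_{ab},\quad \vh'\in H_{av},\quad \vh''\in H_{bv},\quad
g\in E\pau{\vx,\vw}.
$$
It is shown there that $Y_E(V)$ is local if $E$ is dual. By definition, $E$
is a \emph{$V$-module} if it is dual and $Y_E$ preserves all products.

\begin{cor}
The space $E$ is a $V$-module iff $Y_E(V)$ is local and $Y_E$ preserves all
products. In that case part \textup{ii)} of the Theorem holds for the fields
$Y_E(a^i)$ and for $v\in E$. Every OPE-algebra is a module over itself.
\end{cor}

\begin{proof}
Suppose that $Y_E(V)$ is local and that $Y_E$ preserves products. Choose
$H_{ab}$ as in the Theorem, also for $b\in E$. Dong's condition passes from
$V$ to $Y_E(V)$. By Proposition \ref{P:div}, the fields $Y_E(a),Y_E(b)$ have
an OPE with exponents $H_{ab}$ for $a,b\in V$. So the proof of part ii) of
the Theorem applies without change.

Now take $r=2$ in that statement and put $\vz_1=\vx+\vw$, $\vz_2=\vw$. This
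writes $a(\vx+\vw)b(\vw)v$ as a sum of the required form. Since $Y_E$
preserves products, \eqref{E:prod} shows that the other expansion of this sum
is $(a(\vx)b)(\vw)v$. So $E$ is dual. The converse was recalled above. The
last assertion follows from Propositions \ref{P:known}\,i) and \ref{P:Y}.
\end{proof}

\end{document}
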